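# A short proof that the logic of ordered-field isomorphisms is compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mekler and Shelah proved in ZFC that first-order logic remains fully compact when one adds quantification over isomorphisms between definable ordered fields. Their proof rests on a strong form of Shelah's Black Box. We give a short, self-contained proof that uses no prediction principle. It also produces smaller models.

## 1. Introduction

The logic $L(Q_{\rm Of})$ extends first-order logic by variables $\mathbf f$ for maps, treated as binary relations, and by formulas
$$Q_{\rm Of}\,\mathbf f\,(\bar\varphi,\bar\psi)\ \Theta .$$
Here $\bar\varphi$ and $\bar\psi$ are tuples of formulas, each specifying a domain, an addition, a multiplication and an order. The formula says: if $\bar\varphi$ and $\bar\psi$ define ordered fields, then some isomorphism $\mathbf f$ from the first onto the second satisfies $\Theta$. All component formulas may contain $Q_{\rm Of}$ and free variables of both kinds.

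We work in ZFC. Throughout, $\mu$ is an infinite cardinal with $\mu^{\aleph_0}=\mu$. There are arbitrarily large such cardinals.

**Theorem A.** *$L(Q_{\rm Of})$ is fully compact. More precisely, every finitely satisfiable set of at most $\mu$ sentences has a model of size at most $\mu^+$.*

We deduce this from a statement about nonstandard universes. Let $\theta>\omega$ be a limit ordinal, and let $V$ be an expansion of $(V_\theta,\in)$ by at most $\mu$ symbols. In a structure $N\equiv V$ we identify an element $c$ with the set $\{a:N\models a\in c\}$. The sets, relations, functions and fields obtained in this way are *internal*. An internal set is *hyperfinite* if $N$ satisfies that it is finite.

**Theorem B.** *There is $N\equiv V$ of size $\mu^+$ such that*

1. *every subset of $N$ of size at most $\mu$ is contained in a hyperfinite set;*
2. *every isomorphism between internal ordered fields is internal.*

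### Previous work

Shelah [6] obtained compactness from instances of $\diamondsuit$. The ZFC theorem is due to Mekler and Shelah [5, Theorem 6.4], and theirs is the simplest earlier ZFC proof I know of. It builds a nonstandard universe of size $(2^\kappa)^+$, where $\kappa$ is a singular strong limit cardinal. It uses:

- a strong Black Box, quoted from Shelah's nonstructure theory;
- a calculus of non-splitting types and saturated extensions;
- a hyperfinite graph colouring, followed by an analysis of somewhere dense sets.

Shelah's later work on Boolean algebras [7] uses further machinery. One consequence of compactness, the existence of rigid non-Archimedean real closed fields, now has direct proofs in cardinalities up to $\aleph_1$ [1, 3, 4]. These do not give compactness.

### What is new

The proof below uses none of the three ingredients listed. Beyond first-order compactness and Łoś's theorem, it needs only these textbook facts about a regular uncountable cardinal $\lambda$ [2, Chapter 8]:

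- (Fodor) A regressive function on a stationary subset of $\lambda$ is constant on a stationary set. In particular, so is a function with fewer than $\lambda$ values.
- The set $\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$ splits into $\lambda$ disjoint stationary sets.

The size bound also improves that of [5]. A countable theory gets a model of size at most $(2^{\aleph_0})^+$.

We build $N$ as the union of a chain $(M_\alpha)$, and the construction never mentions fields or isomorphisms. For an isomorphism $f$ we then prove three things.

1. The image under $f$ of a coded $\omega$-sequence lies in a finitely generated submodel (Lemma 4).
2. For any map with that property and almost all $\alpha$ of uncountable cofinality, $f(a)$ is definable from $a$ over $M_\alpha$ for all $a\in M_{\alpha+1}$ (Proposition 3).
3. At such an $\alpha$, the identity $f(x+my)=f(x)+f(m)f(y)$, for one suitable pair $x,y$, defines $f$ on $M_\alpha$.

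Step 3 needs information about only one level of the chain. Fodor's lemma reduces any failure of that information to a single term and a single parameter, and these can be listed in advance. This is why nothing has to be predicted.

**Credit.** From [5] I take the reduction to a nonstandard universe, hyperfinite covers realizing a definable type, ultrafilter limits at stages of countable cofinality, the use of infinite sums, and pointwise definability as an intermediate goal. The final pressing-down argument is the one used for trees in [5, §3.1]. Iterating definable types goes back to Gaifman. The test elements $x,y,x+my$ are suggested by the Brenner–Corner technique of distinguished submodules. Lemma 5 uses the usual Følner growth argument.

## 2. Adding a hyperfinite cover

The finite subsets of $V_\theta$ are elements of $V_\theta$. Fix an ultrafilter $U$ on the set of these finite subsets that contains $\{s:a\in s\}$ for every $a\in V_\theta$.

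Expand $V$ in $\omega$ steps, keeping the language of size at most $\mu$, so that it has Skolem functions and, for every first-order formula $\varphi(s,\bar v)$, a predicate $\varphi^U(\bar v)$ with
$$V\models\varphi^U(\bar a)\iff\{s: V\models\varphi(s,\bar a)\}\in U .$$
It suffices to prove Theorem B for this expansion. Until Section 6, a *model* is a structure elementarily equivalent to $V$.

Write $\langle X\rangle$ for the substructure generated by a subset $X$ of a model. It is an elementary submodel, and it consists of the elements definable from $X$. Because models have pairing, every finitely generated submodel has a single generator. Because $V_\theta$ is closed under subsets, every definable subset of an internal set is internal.

**Lemma 1.** *Every model $M$ has an elementary extension $\langle M,\xi\rangle$ such that*

*(a) for $\bar m\in M$, $\varphi(\xi,\bar m)$ holds if and only if $M\models\varphi^U(\bar m)$;*

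*(b) $\xi$ is hyperfinite and contains every element of $M$;*

*(c) $\langle X,\xi\rangle\cap M=\langle X\rangle$ for every $X\subseteq M$.*

*Proof.* In $V$, and hence in $M$, the operation $\varphi\mapsto\varphi^U$ commutes with Boolean connectives, and $\varphi^U$ implies $\exists s\,\varphi$. So
$$\{\varphi(s,\bar m):M\models\varphi^U(\bar m)\}$$
is a complete type over $M$. Let $\xi$ realize it. This gives (a), and (b) follows from the choice of $U$.

For (c), suppose $b=\tau(\bar m,\xi)\in M$, where $\tau$ is a term and $\bar m\in X$. By (a), $b$ is the unique $v\in M$ satisfying $(\tau(\bar m,s)=v)^U$. Hence $b\in\langle X\rangle$. ∎

## 3. The model

A sequence $(a_n)_{n<\omega}$ is *coded* in a model if the model contains a hyperfinite sequence $z$ with $z_n=a_n$ for all $n<\omega$.

Put
$$\lambda=\mu^+,\qquad S=\{\delta<\lambda:\operatorname{cf}\delta=\omega\},\qquad E=\lambda\setminus S .$$
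Fix a family $\mathcal Z$ of at most $\mu$ subsets of $E$ such that, whenever $\alpha\in E$ and $\beta\ne\alpha$, some $Z\in\mathcal Z$ contains $\alpha$ and omits $\beta$. To obtain one, inject $E$ into $\{0,1\}^\mu$ and take the sets given by prescribing one coordinate.

A *label* is a triple $(\tau,r,Z)$, where $\tau$ is a term in two variables, $r<\lambda$ and $Z\in\mathcal Z$. There are $\lambda$ labels. Assign a label to each $\delta\in S$ so that every label is used on a stationary set.

We build a continuous elementary chain $(M_\alpha)_{\alpha<\lambda}$ of models of size at most $\mu$, starting from $M_0=\langle\emptyset\rangle\preceq V$. We rename elements as they appear so that every universe is a subset of $\lambda$.

**At $\alpha\in E$,** let $M_{\alpha+1}=\langle M_\alpha,\xi_\alpha\rangle$ be given by Lemma 1.

**At $\delta\in S$,** let $(\tau,r,Z)$ be the label of $\delta$. If $r\notin M_\delta$, put $M_{\delta+1}=M_\delta$. Otherwise call $\delta$ *active*, and work in the ultrapower of $M_\delta$ by a nonprincipal ultrafilter on $\omega$. This elementary extension has size at most $\mu^{\aleph_0}=\mu$.

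A *ladder* at $\delta$ is a set $A=\{\beta_0<\beta_1<\cdots\}\subseteq Z$ of order type $\omega$ with supremum $\delta$. Let $z^A$ be the element of the ultrapower represented by
$$k\longmapsto\bigl(\tau(r,\xi_{\beta_0}),\dots,\tau(r,\xi_{\beta_k})\bigr),$$
where the finite sequence is formed in $M_\delta$. Then $z^A$ codes $(\tau(r,\xi_{\beta_n}))_{n<\omega}$. Let $M_{\delta+1}$ be generated by $M_\delta$ and the elements $z^A$ for **all** ladders $A$ at $\delta$.

Let $N=\bigcup_{\alpha<\lambda}M_\alpha$. Any subset of $N$ of size at most $\mu$ lies in some $M_\alpha$ with $\alpha\in E$, and so is contained in $\xi_\alpha$. This proves Theorem B(1). Since $\xi_\alpha\notin M_\alpha$, we have $|N|=\lambda$.

We record three properties of the chain. For $A\subseteq E$, write $\xi[A]=\{\xi_\beta:\beta\in A\}$.

**(P1)** *If $X\subseteq M_\gamma$ and $A\subseteq E\setminus\gamma$, then $\langle X,\xi[A]\rangle\cap M_\gamma=\langle X\rangle$.*

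Indeed, a term uses only finitely many of the $\xi_\beta$. Remove them one at a time by Lemma 1(c), largest index first.

**(P2)** *If $\delta$ is active with label $(\tau,r,Z)$ and $y\in M_{\delta+1}$, then there are $m\in M_\delta$ and a finite union $A$ of ladders at $\delta$ such that*
$$\langle y\rangle\cap M_\delta\subseteq\bigl\langle m,\ \tau(r,\xi_\beta):\beta\in A\bigr\rangle .$$

To see this, choose $m\in M_\delta$ and ladders $A_1,\dots,A_j$ with $y\in\langle m,z^{A_1},\dots,z^{A_j}\rangle$. Any $b\in\langle y\rangle\cap M_\delta$ satisfies $b=\rho(m,z^{A_1},\dots,z^{A_j})$ for some term $\rho$. By Łoś's theorem this equation holds at some coordinate $k$. At that coordinate, $z^{A_i}$ is a finite sequence of elements $\tau(r,\xi_\beta)$ with $\beta\in A_i$. So $A=A_1\cup\dots\cup A_j$ works.

Let $W\subseteq E$ be the set of ordinals below $\lambda$ of uncountable cofinality. It is stationary, since $\lambda>\aleph_1$.

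**(P3)** *If $X\subseteq W$ is stationary and $r_\alpha\in M_\alpha$ for each $\alpha\in X$, then $r_\alpha$ is constant on a stationary subset of $X$.*

By continuity and Fodor's lemma, stationarily many of the $r_\alpha$ lie in a single $M_\gamma$, which has fewer than $\lambda$ elements.

## 4. Coded sequences and pointwise definability

**Lemma 2.** *If $B\subseteq M_\delta$ lies in a finitely generated submodel of $N$, then it lies in a finitely generated submodel of $M_{\delta+1}$.*

*Proof.* Let $\eta\ge\delta$ be least such that $B\subseteq\langle y\rangle$ for some $y\in M_{\eta+1}$, and suppose $\eta>\delta$. We put $B$ inside a finitely generated submodel of $M_\eta$. Since $M_\eta=\bigcup_{\delta\le\zeta<\eta}M_{\zeta+1}$, this contradicts minimality. If $y\in M_\eta$, there is nothing to do.

If $\eta\in E$, then $y\in\langle m,\xi_\eta\rangle$ for some $m\in M_\eta$, and $B\subseteq\langle m\rangle$ by (P1).

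If $\eta$ is active, (P2) gives $B\subseteq\langle m,r,\xi[A]\rangle$, where $m,r\in M_\eta$ and $A$ is a finite union of ladders at $\eta$. Choose $\gamma$ with $\delta\le\gamma<\eta$ and $m,r\in M_\gamma$. By (P1),
$$B\subseteq\langle m,r,\xi[A\cap\gamma]\rangle ,$$
and $A\cap\gamma$ is finite. ∎

Call a function $f$ from a subset of $N$ into $N$ *tame* if, for every sequence $(a_n)$ in its domain that is coded in $N$, the set $\{f(a_n):n<\omega\}$ lies in a finitely generated submodel of $N$.

**Proposition 3.** *If $f$ is tame, then for all $\alpha\in W$ outside a nonstationary set,*
$$f(a)\in\langle M_\alpha,a\rangle\quad\text{for every }a\in M_{\alpha+1}\cap\operatorname{dom}f. \tag{1}$$

*Proof.* Suppose not. For stationarily many $\alpha\in W$, choose $a_\alpha=\tau_\alpha(r_\alpha,\xi_\alpha)$, with $r_\alpha\in M_\alpha$, such that
$$b_\alpha:=f(a_\alpha)\notin\langle M_\alpha,a_\alpha\rangle .$$
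Let $\ell(\alpha)\ge\alpha$ be the ordinal with $b_\alpha\in M_{\ell(\alpha)+1}\setminus M_{\ell(\alpha)}$. Choose $Z_\alpha\in\mathcal Z$ that contains $\alpha$ and, if $\ell(\alpha)>\alpha$, omits $\ell(\alpha)$.

There are at most $\mu$ possible pairs $(\tau_\alpha,Z_\alpha)$. So by (P3), the triple $(\tau_\alpha,r_\alpha,Z_\alpha)$ has a constant value $(\tau,r,Z)$ on a stationary set $X$. Note that $X\subseteq Z$.

The limit ordinals $\delta$ such that $X\cap\delta$ is unbounded in $\delta$ and $\ell[X\cap\delta]\subseteq\delta$ form a club. Choose such a $\delta\in S$ with label $(\tau,r,Z)$. It is active. Take a ladder $\{\alpha_n:n<\omega\}\subseteq X$ at $\delta$.

By construction, $(a_{\alpha_n})$ is coded. By tameness and Lemma 2, the set $\{b_{\alpha_n}:n<\omega\}\subseteq M_\delta$ lies in a finitely generated submodel of $M_{\delta+1}$. So (P2) gives $m\in M_\delta$ such that
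$$b_{\alpha_n}\in\bigl\langle m,\ \tau(r,\xi_\beta):\beta\in Z\bigr\rangle\quad\text{for all }n .$$

Fix $\alpha=\alpha_n$ large enough that $m\in M_\alpha$. The generators $\tau(r,\xi_\beta)$ with $\beta<\alpha$ lie in $M_\alpha$, and the one with $\beta=\alpha$ is $a_\alpha$. Hence
$$b_\alpha\in\langle M_\alpha,a_\alpha,\xi[u]\rangle$$
for some finite set $u\subseteq Z$ of ordinals greater than $\alpha$. Take $u$ minimal. It is nonempty by the choice of $a_\alpha$.

Let $\beta=\max u$. Then $b_\alpha\in M_{\beta+1}$. Also $b_\alpha\notin M_\beta$, since otherwise (P1) would let us delete $\beta$ from $u$. Thus $\ell(\alpha)=\beta>\alpha$ and $\ell(\alpha)\in Z=Z_\alpha$, contrary to the choice of $Z_\alpha$. ∎

## 5. Isomorphisms are internal

**Lemma 4.** *Every isomorphism $f:F\to K$ between internal ordered fields of $N$ is tame.*

*Proof.* Let $(z_i)_{i\le\nu}$ code a sequence $(a_n)$ in $F$. Replacing entries outside $F$ by $0$, we may assume that all $z_i\in F$. By Theorem B(1), some hyperfinite $c\subseteq K$ contains every $f(a_n)$.

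Choose $d>0$ in $K$ such that distinct elements of $c$ are more than $2d$ apart. Choose $t\in F$ with $0<t<1$ and $t\sum_{i\le\nu}|z_i|<f^{-1}(d)$. For $n<\omega$, form the internal sum
$$\sigma_n=\sum_{n\le i\le\nu}z_i\,t^{\,i-n}.$$
Then $\sigma_n=a_n+t\sigma_{n+1}$ and $|t\sigma_{n+1}|<f^{-1}(d)$. Applying $f$ to these two relations gives
$$|f(\sigma_n)-f(a_n)|<d,\qquad f(\sigma_{n+1})=\frac{f(\sigma_n)-f(a_n)}{f(t)} .$$
In particular, $f(a_n)$ is the unique element of $c$ within distance $d$ of $f(\sigma_n)$. By induction on $n$, all $f(\sigma_n)$ and $f(a_n)$ belong to $\langle K,c,d,f(t),f(\sigma_0)\rangle$. ∎

The next lemma concerns ordinary fields and ordinary finite sets.

**Lemma 5.** *Let $F$ be an infinite field, $C\subseteq F$ a finite set, and $H$ a finite set of functions $F\to F$. Then there are $x,y\in F$ such that $h(x+my)\ne y$ for all $m\in C$ and $h\in H$.*

*Proof.* Choose a finite $Y\subseteq F$ with $|Y|>2|C||H|$. Put $G=\{0\}\cup\{my:m\in C,\ y\in Y\}$, and let $P_k$ be the set of sums of $k$ elements of $G$, repetitions allowed. Since $1\le|P_k|\le(k+1)^{|G|}$, there is $k$ with $|P_{k+1}|\le2|P_k|$.

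For fixed $m$ and $h$, a pair $(x,y)\in P_k\times Y$ satisfying $h(x+my)=y$ is determined by the element $x+my\in P_{k+1}$. So at most $2|C||H||P_k|$ pairs are excluded, which is fewer than $|P_k\times Y|$. ∎

**Proof of Theorem B(2).** Let $f:F\to K$ be an isomorphism between internal ordered fields. By Lemma 4 and Proposition 3, there are stationarily many $\alpha\in W$ such that $F,K\in M_\alpha$ and (1) holds for both $f$ and $f^{-1}$. Fix such an $\alpha$, and write $M=M_\alpha$ and $\xi=\xi_\alpha$. By (1), $f$ maps $F\cap M$ into $M$, and $F\cap M_{\alpha+1}$ into $M_{\alpha+1}$.

For $a\in F$ and $b\in K$, we have
$$b\in\langle M,a\rangle\iff b=h(a)\text{ for some internal }h:F\to K\text{ with }h\in M. \tag{2}$$
For the forward direction, restrict a term with parameters in $M$ to $F$, and replace its values outside $K$ by $0$. The converse is clear. The same equivalence holds with $F$ in place of $K$.

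Lemma 5 is true in $V$, hence in $M_{\alpha+1}$. Apply it there to the hyperfinite sets $C=\xi\cap F$ and $H=\{h\in\xi: h\text{ is a function }F\to F\}$. Since $\xi$ contains every element of $M$, (2) shows that the resulting $x,y\in F\cap M_{\alpha+1}$ satisfy
$$y\notin\langle M,x+my\rangle\quad\text{for every }m\in F\cap M. \tag{3}$$

We claim that, for $m\in F\cap M$ and $m'\in K\cap M$,
$$f(m)=m'\iff f(x)+m'f(y)\in\langle M,x+my\rangle . \tag{4}$$
By (1), the element $f(x)+f(m)f(y)=f(x+my)$ lies in $\langle M,x+my\rangle$. This proves the forward direction. Suppose the right side of (4) also holds for some $m'\ne f(m)$. Subtracting and dividing by $m'-f(m)\in M$ gives $f(y)\in\langle M,x+my\rangle$. But (1) for $f^{-1}$ gives $y\in\langle M,f(y)\rangle$. This contradicts (3), and proves (4).

Choose $r\in M$ such that $F,K\in\langle r\rangle$ and the four elements $x,y,f(x),f(y)$ lie in $\langle r,\xi\rangle$. Writing these elements as terms, we can express

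> $h$ is a function from $F$ to $K$, and $f(x)+m'f(y)=h(x+my)$

as a first-order formula $\varphi(\xi,r,m,m',h)$ in which $f$ does not occur. By (4), (2) and Lemma 1(a), for $m\in F\cap M$ and $m'\in K\cap M$,
$$f(m)=m'\iff M\models\exists h\ \varphi^U(r,m,m',h).$$
So there is an internal relation $g_\alpha\subseteq F\times K$, with $g_\alpha\in M_\alpha$, that agrees with the graph of $f$ on pairs from $M_\alpha$.

By (P3), $g_\alpha$ has the same value $g$ for unboundedly many $\alpha$. Every pair from $N$ lies in one of these $M_\alpha$. Hence $g$ is the graph of $f$, and $f$ is internal. ∎

## 6. Compactness

**Proof of Theorem A.** Let $T$ be finitely satisfiable, with $|T|\le\mu$. We may assume that its vocabulary has size at most $\mu$. For each finite $s\subseteq T$, choose $\mathfrak A_s\models s$.

Take a limit ordinal $\theta>\omega$ such that $V_\theta$ contains $T$, its vocabulary and the map $s\mapsto\mathfrak A_s$. Expand $(V_\theta,\in)$ by constants for these objects, for each symbol of the vocabulary, and for each sentence of $T$. For each $L(Q_{\rm Of})$-formula $\varphi$, also add a predicate
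$$\mathrm{Sat}_\varphi(s,\bar a,\bar g)\iff\mathfrak A_s\models\varphi(\bar a,\bar g),$$
where $\bar a$ are elements of $\mathfrak A_s$ and $\bar g$ are binary relations on it. Call the result $V$, and let $N$ be given by Theorem B.

By B(1), $N$ has a hyperfinite subset $s^*$ of its version of $T$ that contains every sentence of the original $T$. The internal structure $\mathfrak A=\mathfrak A_{s^*}$ can be read as an ordinary structure for the original vocabulary. We show by induction on $\varphi$ that, for all $\bar a\in\mathfrak A$ and all internal binary relations $\bar g$ on $\mathfrak A$,
$$\mathfrak A\models\varphi(\bar a,\bar g)\iff N\models\mathrm{Sat}_\varphi(s^*,\bar a,\bar g). \tag{5}$$

All relations on each $\mathfrak A_s$ belong to $V_\theta$. So the clause defining $\mathrm{Sat}_\varphi$ from the predicates for the immediate subformulas of $\varphi$ is a first-order sentence true in $V$, and hence in $N$. This handles atomic formulas, connectives and first-order quantifiers.

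For a formula beginning with $Q_{\rm Of}$, the induction hypothesis shows that the two specified structures are internal, and are the same whether computed in $\mathfrak A$ or by $N$. The ordered field axioms are finitely many first-order sentences, so $N$ is correct about whether these structures are ordered fields. If they are, then by B(2) their isomorphisms are exactly their isomorphisms in the sense of $N$. The induction hypothesis for $\Theta$ now gives (5).

Finally, let $\varphi\in T$. In $V$, $\mathrm{Sat}_\varphi(s)$ holds for every finite $s\subseteq T$ containing $\varphi$. Therefore $N\models\mathrm{Sat}_\varphi(s^*)$, and $\mathfrak A\models\varphi$ by (5). Thus $\mathfrak A\models T$, and $|\mathfrak A|\le|N|=\mu^+$. ∎

The same proof allows fields defined on tuples or on definable quotients, since these are also internal.

## 7. Two by-products

**Rigid fields.** For every infinite $\mu=\mu^{\aleph_0}$ there is a rigid non-Archimedean real closed field of size $\mu^+$. Take $\theta$ with $\mathbb R\in V_\theta$, and consider the reals of $N$. By B(1), every subset of size at most $\mu$ is bounded, so this field is non-Archimedean and has size $\mu^+$. Every automorphism preserves the order, so it is internal by B(2). It is then the identity, because $\mathbb R$ is rigid.

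**Valued fields.** Theorems A and B also hold for isomorphisms of nontrivially valued fields, each given as a field with its valuation ring. Such fields are infinite, and only Lemma 4 needs a change. Write $v$ for the valuations. Choose $d\in K^\times$ with $v(d)>v(w-w')$ for all distinct $w,w'\in c$. Choose $t\in F^\times$ with $v(t)\ge0$ and $v(tz_i)\ge v(f^{-1}(d))$ for all $i\le\nu$. Then $f(a_n)$ is the unique $w\in c$ with $v(f(\sigma_n)-w)\ge v(d)$, and the same induction applies.
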